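\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\title{Virtual tangles and missing fiber functors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\numberwithin{equation}{section}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\mf}{\mathfrak}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\hslash}
\newcommand{\ot}{\otimes}
\newcommand{\T}{\mathcal T}
\newcommand{\cC}{\mathcal C}
\newcommand{\cS}{\mathcal S}
\newcommand{\cO}{\mathcal O}
\newcommand{\cH}{\mathcal H}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\vect}{vect}
\DeclareMathOperator{\CYB}{CYB}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
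\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\newtheorem*{thm*}{Theorem}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\begin{document}
\begin{abstract}
The Drinfeld--Kontsevich invariant attached to a Lie algebra with an invariant symmetric tensor $t$ extends to virtual tangles whenever $t$ is the symmetric part of a classical $r$-matrix. We show that such an extension need not exist otherwise. We construct a complex metric Lie algebra of dimension at most $56$ whose Drinfeld category has no faithful linear monoidal functor to any symmetric monoidal category. In particular its quasi-Hopf algebra is not a twist of a quantum group. We deduce that there is a finite-dimensional KZ equation for which the Drinfeld--Kohno theorem has no analogue. Finally, we prove that the HOMFLYPT category of complex rank $N$ has a perturbative virtual extension with values in a pre-Tannakian category if and only if $N$ is an integer.
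\end{abstract}
\maketitle
\setcounter{section}{-1}

\section{Introduction}
Let $\g$ be a finite-dimensional complex Lie algebra, $t\in S^2(\g)^\g$, and $V$ a finite-dimensional $\g$-module. These data specialize the Drinfeld--Kontsevich invariant to a functor $Z_V$ on the category $\T$ of parenthesised tangles. An \emph{$r$-matrix} for $(\g,t)$ is an element $r\in\g\ot\g$ such that
\begin{equation}\label{eq:cybe}
r+r^{21}=t,\qquad \CYB(r):=[r^{12},r^{13}]+[r^{12},r^{23}]+[r^{13},r^{23}]=0.
\end{equation}
It is what allows one to make sense of virtual crossings:

\begin{thm*}[Etingof--Kazhdan~\cite{EK1}, Brochier~\cite{Br}]
If $(\g,t)$ has an $r$-matrix, then $Z_V$ extends to the category $v\T$ of virtual tangles.
\end{thm*}

The invariant $Z_V$ depends on $t$ alone, so one may ask whether the hypothesis is a real restriction. It holds for reductive Lie algebras, and for every metric Lie algebra with an abelian or two-step nilpotent Cartan subalgebra (Corollary~\ref{cor:positive}). Moreover, the universal property of $v\T$ found in~\cite{Br} offers much more room than $r$-matrices do: a monoidal functor from the Drinfeld category to any symmetric category produces an extension. Our main result is that even this is not enough (see Theorems~\ref{thm:unip} and~\ref{thm:example}):

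\begin{thm*}
There is a complex nilpotent metric Lie algebra $(\g,t)$ of dimension at most $56$ which has no $r$-matrix. Its Drinfeld category admits no faithful linear strong monoidal functor to any linear symmetric monoidal category.
\end{thm*}

The target is not assumed to be abelian or to have finite-dimensional morphism spaces, and the functor is not assumed to deform a symmetric one. The example is also typical: it is obtained from a generic invariant form on a free four-step nilpotent Lie algebra with at least seven generators.

The proof has two parts. We first show that for nilpotent $\g$, a faithful monoidal functor to a symmetric category can be turned into an ordinary fiber functor, hence into an $r$-matrix. An $r$-matrix in turn gives either a non-trivial triangular decomposition of $\g$, or an isometric automorphism without fixed vectors. We exclude both by counting parameters.

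This statement involves all morphisms of the Drinfeld category. After adding an abelian summand to $\g$, the obstruction is visible on braids coloured by a single module (see Theorem~\ref{thm:kz}):

\begin{thm*}
There are a complex metric Lie algebra and a finite-dimensional module $V$ for which~\eqref{eq:cybe} has no solution in $\End(V\ot V)$. Hence the monodromy of the corresponding KZ equation is not conjugate, by operators congruent to $1$ modulo $\h$, to the braid group representations given by an $R$-matrix on $V[[\h]]$.
\end{thm*}

A different obstruction appears for the HOMFLYPT polynomial. It is the invariant attached to $\mf{gl}_N$, where $N$ may be any complex number if one works in Deligne's interpolation category. Here we obtain a complete answer (see Theorem~\ref{thm:homfly}):

\begin{thm*}
The Drinfeld category of $\mf{gl}_N$, $N\in\CC$, has a perturbative virtual extension with values in a pre-Tannakian category if and only if $N\in\ZZ$.
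\end{thm*}

Thus the quantum group $U_\h(\mf{gl}_N)$ does not interpolate to complex rank as a quasi-triangular Hopf algebra in a pre-Tannakian category, although its ribbon category does.

Ribbon categories without fiber functors are familiar at roots of unity. Among the quasi-Hopf algebras of Drinfeld~\cite{Dr1,Dr2} there are also two easy sources of examples which are not twists of Hopf algebras. One may drop the braiding and take an abelian Lie algebra with a non-zero $3$-tensor, or one may work over $\RR$ with a compact Lie algebra. Etingof and Gelaki~\cite{EG} classified unipotent braided categories over $\CC$ and their fiber functors, and their setting is ours. We know of no earlier example of a complex metric Lie algebra without an $r$-matrix. Metric nilpotent Lie algebras with few automorphisms go back to~\cite{FS}, and their description by forms on free Lie algebras is developed in~\cite{BCL}.

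The scope of these results is limited in three ways. The link invariants of the nilpotent example are trivial, so that obstruction is carried by open diagrams. The second and third theorems only concern extensions which are trivial modulo $\h$. Finally, we study invariants attached to a given Lie algebra, and we neither construct nor obstruct the universal invariant of virtual tangles proposed by Bar-Natan~\cite{BN}.

\section{Virtual extensions}
\subsection{The Drinfeld category}
A \emph{metric} Lie algebra is a finite-dimensional Lie algebra with a non-degenerate invariant symmetric bilinear form $B$. We then let $t$ be the inverse of $B$. We write $P$ for the symmetry of a symmetric monoidal category, and fix a Drinfeld associator $\Phi$.

Let $K\supset\CC$ be a field, $\mf a$ a Lie algebra which is free of finite rank over $K[[\h]]$, and $s\in S^2(\mf a)^{\mf a}$. We denote by $A(\mf a,s)$ the $\h$-adically completed enveloping algebra of $\mf a$ with its usual coproduct, the associator $\Phi(\h s^{12},\h s^{23})$ and the $R$-matrix $e^{\h s/2}$. Its modules which are free of finite rank form a ribbon category. For $\mf a=\g[[\h]]$ this defines the functor $Z_V:\T\to\vect_\h$, where $\vect_\h$ is the category of free $\CC[[\h]]$-modules of finite rank. We use two variants of this construction.

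If $\g$ is nilpotent, let $\cC(\g,t)$ be the category of finite-dimensional modules on which $\g$ acts by nilpotent operators. All the series terminate on such modules, so we may set $\h=1$. This makes $\cC(\g,t)$ a ribbon category over $\CC$, as in~\cite{EG}. It is the Drinfeld category meant in our main theorem.

For $N\in\CC$, let $\mathcal{OB}_N$ be the free linear symmetric monoidal category on a dualizable object $X$ of dimension $N$. Its morphism spaces have bases of oriented Brauer diagrams. The Lie algebra $X\ot X^*$ acts on every object, and the inverse $t$ of its trace form acts on $X\ot X$ as $P$. The same formulas turn $\mathcal{OB}_N[[\h]]$ into a ribbon category $\cH_N$~\cite{Ca}. Its braiding $c=Pe^{\h P/2}$ on $X\ot X$ satisfies the HOMFLYPT skein relation
\begin{equation}\label{eq:hecke}
c-c^{-1}=q-q^{-1},\qquad q=e^{\h/2},
\end{equation}
and the twist on $X$ is $q^N$.

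\subsection{Fiber functors and $r$-matrices}
The category $v\T$ is symmetric monoidal and receives a strong monoidal functor $\iota$ from $\T$. Let $F$ be a strong monoidal functor from a ribbon category $\cC$ to a strict symmetric monoidal category. By the main theorem of~\cite{Br}, the composite of $F$ with the Reshetikhin--Turaev functor of any object of $\cC$ extends along $\iota$ to $v\T$. We require in addition that no classical information be lost.

\begin{defi}
A \emph{virtual extension} of a linear ribbon category is a faithful linear strong monoidal functor from it to a linear symmetric monoidal category. A $\CC[[\h]]$-linear strong monoidal functor $\cH_N\to\cS[[\h]]$ is \emph{perturbative} if its reduction modulo $\h$ is symmetric.
\end{defi}

Here $\cS[[\h]]$ has the objects of $\cS$, and power series as morphisms. We rely on the following known results.

\begin{thm}\label{thm:known}
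\leavevmode
\begin{enumerate}[(a)]
\item If $r$ is an $r$-matrix for $(\g,t)$, there is a twist $J=1+O(\h)$ which trivializes $\Phi(\h t^{12},\h t^{23})$. Its coefficient of $\h^k$ is a universal expression of degree $k$ in $r$. The same formula works for a Lie algebra in any linear symmetric monoidal category.
\item If some twist $J\equiv1\pmod\h$ trivializes the associator of $A(\mf a,s)$, then $(\mf a,s)$ has an $r$-matrix over $K[[\h]]$.
\end{enumerate}
\end{thm}

Part (a) is due to Etingof and Kazhdan~\cite{EK1}; see~\cite{EK2,En} for its universal form. Part (b) combines three theorems. Every quasi-triangular quantized enveloping algebra is the quantization of a quasi-triangular Lie bialgebra $(\mf b,r)$ over $K[[\h]]$~\cite{EK2,EE}. This quantization is a twist of $A(\mf b,r+r^{21})$~\cite{EK1}. Finally, the twist equivalence class of $A(\mf a,s)$ determines $(\mf a,s)$ up to isomorphism~\cite{Dr1,Dr2}.

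We will also use the classical limit of the braid relation.

\begin{lem}\label{lem:limit}
Let $V$ be an object of a linear symmetric monoidal category, and let $\check R=P(1+\h r+O(\h^2))\in\End(V\ot V)[[\h]]$ satisfy the braid relation. Then $\CYB(r)=0$ and $\check R^2=1+\h(r+r^{21})+O(\h^2)$.
\end{lem}
\begin{proof}
The operator $P\check R$ solves the quantum Yang--Baxter equation, whose term of order $\h^2$ is $\CYB(r)=0$. The second formula follows by expanding the square.
\end{proof}

\section{Virtual extensions of unipotent categories}
In this section we show that, for nilpotent Lie algebras, general symmetric categories give no more existence results than vector spaces do. The equivalence of (ii) and (iii) below belongs to the classification in~\cite{EG}. The splitting algebra in the proof is a device of Deligne~\cite{De}.

\begin{thm}\label{thm:unip}
Let $\g$ be nilpotent and $t\in S^2(\g)^\g$. The following are equivalent:
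\begin{enumerate}[(i)]
\item $\cC(\g,t)$ has a virtual extension;
\item the forgetful functor from $\cC(\g,t)$ to vector spaces has a strong monoidal structure;
\item $(\g,t)$ has an $r$-matrix.
\end{enumerate}
\end{thm}
\begin{proof}
The series of Theorem~\ref{thm:known}(a) terminates on nilpotent modules, so (iii) implies (ii). Clearly (ii) implies (i). Let $F:\cC(\g,t)\to\cS$ be a virtual extension. We prove (iii) in three steps.

We may assume that $\cS$ is small, and then replace it by its category of linear presheaves with the Day convolution product. The Yoneda embedding is fully faithful and symmetric monoidal. So we may assume that $\cS$ is abelian and cocomplete, and that $\Hom(\one,-)$ and the tensor product preserve colimits.

\emph{Step 1: a non-zero commutative algebra.} Let $G$ be the unipotent group with Lie algebra $\g$. Let $\cO$ be its algebra of regular functions, with the action by right translations. Write $\cO$ as an increasing union of finite-dimensional submodules $\cO_j$ containing the constants. Put $I=\varinjlim F(\cO_j)$, and let $u:\one\to I$ be induced by the constants. Consider the commutative algebra
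\[
S=\Sym(I)/(u-1)=\varinjlim_{j,k}\Sym^kF(\cO_j),
\]
where the transition maps in $k$ are multiplication by $u$.

The morphism $u^{\ot k}:\one\to F(\cO_j)^{\ot k}$ is identified with the image under $F$ of the inclusion $\CC\to\cO_j^{\ot k}$. It is non-zero because $F$ is faithful. It is also invariant under the symmetric group, so in characteristic zero its projection to $\Sym^kF(\cO_j)$ is non-zero. Since $\Hom(\one,-)$ preserves colimits, the unit of $S$ is non-zero. Hence $K_0=\Hom(\one,S)$ is a non-zero commutative $\CC$-algebra.

\emph{Step 2: over $S$, the functor $F$ is the forgetful functor.} For a module $M$, let $\underline M$ be the underlying vector space with the trivial action. The map $m\mapsto(g\mapsto gm)$ is a natural morphism $M\to\underline M\ot\cO$. Applying $F$, composing with $I\to S$ and extending $S$-linearly, we get a natural map
\[
\varphi_M:F(M)\ot S\longrightarrow\underline M\ot S.
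\]
It is an isomorphism for the trivial module.

There is a natural isomorphism $M\ot\cO\cong\underline M\ot\cO$, which sends $m\ot a$ to the function $g\mapsto a(g)gm$. As $F$ is monoidal, it gives a natural isomorphism $F(M)\ot I\cong\underline M\ot I$. The functor $M\mapsto F(M)\ot I\ot S$ is therefore exact. The composite of $u\ot1:S\to I\ot S$ with the multiplication $I\ot S\to S$ is the identity. Thus $M\mapsto F(M)\ot S$ is a retract of an exact functor, and is exact. Every $M$ is an iterated extension of trivial modules, so $\varphi_M$ is an isomorphism by the five lemma.

Free $S$-modules of finite rank form a monoidal category equivalent to that of free $K_0$-modules of finite rank. Let $K$ be a residue field of $K_0$. We obtain a strong monoidal structure on the functor $M\mapsto\underline M\ot K$. Let $\widehat U$ be the completion of $U(\g\ot K)$ at its augmentation ideal. Natural endomorphisms of $(M,M')\mapsto\underline M\ot\underline M'\ot K$ form the algebra $\Hom_\CC(\cO\ot\cO,K)=\widehat U\widehat\ot\widehat U$. The monoidal structure is therefore given by a twist $J\in\widehat U\widehat\ot\widehat U$, with constant term $1$, which trivializes $\Phi(t^{12},t^{23})$.

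\emph{Step 3: restoring $\h$.} Choose a basis $e_i$ of $\g$ adapted to the lower central series, and let $d_i\ge1$ be the filtration degree of $e_i$. The elements $\h^{-d_i}e_i$ span a Lie subalgebra $\mf a\subset\g\ot K((\h))$ over $K[[\h]]$. Since $\g\subset\h\mf a$, the algebra $\widehat U$ maps to the completed enveloping algebra of $\mf a$, compatibly with coproducts. The image of $J$ is congruent to $1$ modulo $\h$, and it trivializes the associator of $A(\mf a,t/\h)$.

By Theorem~\ref{thm:known}(b), the pair $(\mf a,t/\h)$ has an $r$-matrix $r$. Then $\h r$ solves the polynomial system~\eqref{eq:cybe} over the field $K((\h))$. By the Nullstellensatz this system has a complex solution.
\end{proof}

\section{Metric Lie algebras without $r$-matrices}
\subsection{Triangular decompositions}
Let $\g$ be a complex metric Lie algebra, and let $f(x,y,z)=B([x,y],z)$. We identify $r=\sum a_i\ot b_i$ with the operator $Tx=\sum B(b_i,x)a_i$. Pairing $\CYB(r)$ with $x\ot y\ot z$ gives
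\[
f(x,Ty,Tz)-f(T^*x,y,Tz)+f(T^*x,T^*y,z).
\]
Hence~\eqref{eq:cybe} is equivalent to
\begin{equation}\label{eq:T}
T+T^*=1,\qquad f(Tx,Ty,Tz)=f\big((T-1)x,(T-1)y,(T-1)z\big).
\end{equation}

\begin{defi}
A \emph{triangular decomposition} of $\g$ is a decomposition of vector spaces $\g=\mf c_+\oplus\mf m\oplus\mf c_-$ such that $\mf p_\pm:=\mf m\oplus\mf c_\pm$ is a subalgebra and is equal to $\mf c_\pm^\perp$, for both signs.
\end{defi}

Then $\mf c_+$ and $\mf c_-$ are isotropic and dual to each other, $f(\mf c_\pm,\mf p_\pm,\mf p_\pm)=0$, and $\mf m=\mf p_+\cap\mf p_-$ is a metric subalgebra. The next proposition follows the eigenspace method of Belavin and Drinfeld~\cite{BD}.

\begin{prop}\label{prop:tri}
\leavevmode
\begin{enumerate}[(a)]
\item If $\g$ has a triangular decomposition in which $\mf m$ has an $r$-matrix, then $\g$ has an $r$-matrix.
\item If $\g$ has an $r$-matrix, then it has a triangular decomposition in which $\mf m$ has an isometric automorphism without non-zero fixed vectors.
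\end{enumerate}
\end{prop}
\begin{proof}
(a) Extend the operator $T$ of $\mf m$ by $1$ on $\mf c_+$ and by $0$ on $\mf c_-$. Then $T+T^*=1$. We check the second equation in~\eqref{eq:T} when each argument lies in one of the three summands. If both $\mf c_+$ and $\mf c_-$ occur, each side has a zero argument. If exactly one of them occurs, $f$ vanishes. Otherwise all three arguments lie in $\mf m$.

(b) Let $\g_\lambda$ be the generalized eigenspaces of $T$. By~\eqref{eq:T}, we have $B(\g_\lambda,\g_\mu)=0$ unless $\lambda+\mu=1$, and $f(\g_\lambda,\g_\mu,\g_\nu)=0$ unless
\[
\lambda\mu\nu=(\lambda-1)(\mu-1)(\nu-1).
\]
Put $\mf c_+=\g_1$ and $\mf c_-=\g_0$, and let $\mf m$ be the sum of the other $\g_\lambda$. Then $\mf p_\pm=\mf c_\pm^\perp$. The displayed equation shows that $1$ occurs among $\lambda,\mu,\nu$ if and only if $0$ does. So $f(\mf c_\pm,\mf p_\pm,\mf p_\pm)=0$, which says that $\mf p_\pm$ is a subalgebra.

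On $\mf m$ both $T$ and $T-1$ are invertible. By~\eqref{eq:T}, the operator $\theta=T(T-1)^{-1}$ preserves $B$ and $f$, hence the bracket. Finally, $\theta-1=(T-1)^{-1}$ is invertible.
\end{proof}

\begin{cor}\label{cor:positive}
A complex metric Lie algebra with a Cartan subalgebra $\mf m$ satisfying $[\mf m,[\mf m,\mf m]]=0$ has an $r$-matrix.
\end{cor}
\begin{proof}
Choose $x$ such that $\mf m$ is the generalized kernel of $\ad x$, and order $\CC=\RR^2$ lexicographically. The sums of the positive and of the negative generalized eigenspaces of $\ad x$ give a triangular decomposition. So it suffices to treat $\mf m$.

The space $W'=[\mf m,\mf m]$ is isotropic. Write $\mf m=W\oplus\mf z\oplus W'$, where $W$ is isotropic and dual to $W'$, and $\mf z$ is orthogonal to both. The space $\mf z\oplus W'=W'^\perp$ is central, so $f$ only depends on the components in $W$. Choose $\lambda$ with $\lambda^3=(\lambda-1)^3$. The operator equal to $\lambda$, $\frac12$ and $1-\lambda$ on the three summands satisfies~\eqref{eq:T}.
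\end{proof}

\subsection{Invariant forms on free Lie algebras}
Let $E$ be a vector space of dimension $n\ge7$, and let $L=\bigoplus L_k(E)$ be the free Lie algebra on $E$. Let $D_k(E)$ be the part of degree $k$ of
\[
S^2L\big/\big\langle[x,y]\cdot z-x\cdot[y,z]\big\rangle.
\]
Its dual is the space of invariant symmetric forms on $L$ which are homogeneous of degree $k$. We recall the standard description of this space (see~\cite[\S6]{Dr2} and~\cite{Le}). It is the space of unitrivalent trees with $k$ leaves coloured by $E$, modulo antisymmetry and the Jacobi identity. Its dimension is $n\dim L_{k-1}-\dim L_k$. In particular
\[
\dim D_4(E)=\frac{n^2(n^2-1)}{12},\qquad\dim D_5(E)=6\binom{n+2}{5}.
\]

\begin{lem}\label{lem:generic}
A generic form $B_5\in D_5(E)^*$ has the following properties.
\begin{enumerate}[(G1)]
\item If $Q\subset E$ is a subspace of dimension at least $n/2$ and $0\ne v\in Q$, then $B_5(v,L_4(Q))\ne0$.
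\item Every semisimple element of $GL(E)$ which preserves $B_5$ is a scalar.
\end{enumerate}
Given $B_5$, a generic form $B_4\in D_4(E)^*$ has the following property.
\begin{enumerate}[(G1)]
\setcounter{enumi}{2}
\item For every derivation $\partial$ of $L$ of degree $1$, the form $B_4+B_5(\partial\,\cdot,\cdot)+B_5(\cdot,\partial\,\cdot)$ is non-zero.
\end{enumerate}
\end{lem}
\begin{proof}
(G1) We may assume that $\dim Q=m=\lceil n/2\rceil$, so that $m\geq 4$. The pairs $\CC v\subset Q$ form a projective variety of dimension $m(n-m)+m-1<m(m+1)$. Fix such a pair. By functoriality $D_5(Q)$ is a direct summand of $D_5(E)$. A tree with a leaf coloured by $v$ can be rooted at that leaf. Hence $v\cdot L_4(Q)$ is the kernel of the surjection $D_5(Q)\to D_5(Q/\CC v)$. The forms vanishing on it have codimension
\[
6\binom{m+2}5-6\binom{m+1}5=\frac{(m+1)m(m-1)(m-2)}4>m(m+1).
\]
So the forms violating (G1) lie in a proper subvariety.

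(G2) Fix a basis $e_1,\dots,e_n$, and let $g$ be diagonal and not scalar. After renumbering, its eigenvalues on $e_1$ and $e_2$ are different. Let $E'$ be the span of $e_3,\dots,e_n$. The trees with exactly one leaf coloured by $e_1$ or $e_2$ span a sum of weight spaces isomorphic to $(\CC e_1\oplus\CC e_2)\ot L_4(E')$. If $w\in L_4(E')$ is a weight vector, $g$ cannot fix both $e_1\ot w$ and $e_2\ot w$. So the forms fixed by $g$ have codimension at least
\[
\dim L_4(E')=\tfrac14\big((n-2)^4-(n-2)^2\big)>n^2.
\]
This fixed space is a sum of weight spaces, so only finitely many such spaces occur. Their translates under $GL(E)$ therefore lie in a proper subvariety.

(G3) The forms $B_4$ violating (G3) make up a linear subspace of dimension at most $\dim\Hom(E,\Lambda^2E)=n^2(n-1)/2$. This is less than $\dim D_4(E)$ for $n>5$.
\end{proof}

\begin{thm}\label{thm:example}
Let $B_5$ and $B_4$ satisfy \textup{(G1)--(G3)}, and let $\g$ be the quotient of $L$ by the radical of $B=B_4+B_5$. Then $\g$ is a metric Lie algebra, nilpotent of class $4$ and of dimension at most $n(n+1)$, which has no $r$-matrix.
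\end{thm}
\begin{proof}
The radical is an ideal containing $L_{\ge5}$. By (G1) it does not contain $L_4$. So $\g$ is metric and nilpotent of class $4$. The image of $L_{\ge3}$ is isotropic and has codimension at most $n+\binom n2$, which gives the bound on the dimension.

If $x\in L$ has linear part $v$ and $w\in L_4$, then $B(x,w)=B_5(v,w)$. By (G1) the radical is contained in $[L,L]$, so that $\g/[\g,\g]=E$. Writing $\bar x$ for the image of $x\in\g$ in $E$, we have
\begin{equation}\label{eq:top}
B\big(x,[y_1,[y_2,[y_3,y_4]]]\big)=B_5\big(\bar x,[\bar y_1,[\bar y_2,[\bar y_3,\bar y_4]]]\big).
\end{equation}
Suppose that $\g$ has an $r$-matrix, and take the decomposition of Proposition~\ref{prop:tri}(b).

\emph{Case 1: $\mf c_\pm\ne0$.} Let $C_\pm\subset Q_\pm\subset E$ be the images of $\mf c_\pm\subset\mf p_\pm$. A proper subalgebra of a nilpotent Lie algebra does not surject onto its abelianization, so $Q_\pm\ne E$. As $C_\pm+Q_\mp=E$, both $C_+$ and $C_-$ are non-zero. Since $Q_++Q_-=E$, one of these spaces, say $Q_+$, has dimension at least $n/2$. But $\mf p_+$ is a subalgebra orthogonal to $\mf c_+$, so~\eqref{eq:top} gives $B_5(C_+,L_4(Q_+))=0$. This contradicts (G1).

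\emph{Case 2: $\mf c_\pm=0$.} Then $\g$ has an isometric automorphism $\theta$ without the eigenvalue $1$. The group of isometric automorphisms is algebraic, so we may replace $\theta$ by its semisimple part. By~\eqref{eq:top}, the induced map on $E$ preserves $B_5$. By (G2) it is a scalar $\zeta$, with $\zeta^5=1$ and $\zeta\ne1$.

Choose a $\theta$-equivariant section $E\to\g$ and lift it to $L$. This defines an endomorphism $\psi$ of $L$ with
\[
\psi(v)\equiv v+\partial v\pmod{L_{\ge3}},\qquad v\in E,
\]
for some derivation $\partial$ of degree $1$. Since $\theta$ is an isometry, the form $\psi^*B$ is invariant under the automorphism of $L$ which multiplies $E$ by $\zeta$. As $\zeta^4\ne1$, its component of degree $4$ vanishes. This component is $B_4+B_5(\partial\,\cdot,\cdot)+B_5(\cdot,\partial\,\cdot)$, which contradicts (G3).
\end{proof}

Taking $n=7$ and applying Theorem~\ref{thm:unip} proves the main theorem. By Theorem~\ref{thm:known}(b), the quasi-Hopf algebra $A(\g[[\h]],t)$ is not a twist of a Hopf algebra either.

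\begin{rmk}
Rational points are Zariski dense, so $\g$ can be chosen to be defined over $\mathbb Q$. Since $r$-matrices push forward along morphisms of Lie algebras, no orthogonal direct sum $\g\oplus\g'$ has an $r$-matrix.
\end{rmk}

\section{Applications and further obstructions}
\subsection{The monodromy of the KZ equation}
For a given module $V$, a solution of~\eqref{eq:cybe} in $\End(V\ot V)$ need not come from $\g\ot\g$. We now choose a module which removes this freedom.

Let $\g$ be as in Theorem~\ref{thm:example}, and let $M$ be the quotient of $U(\g)$ by the fifth power of its augmentation ideal. Choose a basis $b_1=1,b_2,\dots,b_d$ of $M$, and set
\[
V=M\oplus M\oplus\CC^d.
\]
Let $\g$ act by left multiplication on both copies of $M$, and by zero on $\CC^d$. Define $\phi_i(m,m',w)=(0,mb_i,0)$, and let $p_i$ be the projection onto the $i$th coordinate line of $\CC^d$. These operators commute with each other and with $\g$. Hence $V$ is a module over the metric Lie algebra
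\[
\tilde\g=\g\oplus\bigoplus_i(\CC\phi_i\oplus\CC p_i),\qquad\tilde t=t+\sum_i(\phi_i\ot p_i+p_i\ot\phi_i).
\]

\begin{thm}\label{thm:kz}
There is no $r\in\End(V\ot V)$ with $r+r^{21}=\tilde t$ and $\CYB(r)=0$. Consequently, no conjugate of $Pe^{\h\tilde t/2}$ by an operator congruent to $1$ modulo $\h$ satisfies the braid relation. In particular, $Z_V$ does not extend to a symmetric monoidal functor $v\T\to\vect_\h$ which sends the structure maps of $\iota$ to operators congruent to $1$ modulo $\h$.
\end{thm}
\begin{proof}
Symmetrization gives a $\g$-equivariant projection $\pi:U(\g)\cong S(\g)\to\g$. By functoriality, applied to a free Lie algebra, $\pi(x_1\cdots x_k)$ is a Lie polynomial of degree $k$ in $x_1,\dots,x_k$. So $\pi$ factors through $M$. In particular $\g$ embeds in $M$, and $\tilde\g$ embeds in $\End V$.

If $y\in M$ normalizes $\g$, then $[\g,y-\pi y]\subset\g\cap\ker\pi=0$, so $y-\pi y$ is central in $M$. Therefore $\pi$ is a morphism of Lie algebras on the normalizer of $\g$ in $M$.

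Let $\mf n$ be the Lie algebra of all $x\in\End V$ such that $[x\ot1+1\ot x,\tilde t]=0$. It contains $\tilde\g$. It also normalizes $\tilde\g$, which is the smallest subspace whose tensor square contains $\tilde t$. Let $x\in\mf n$. Then $[x,p_i]\in\tilde\g$ commutes with $p_i$. Since $\ad p_i$ is semisimple, $[x,p_i]=0$. Applying the functional $\tr(p_i\,\cdot)$ to the second factor of the equation defining $\mf n$ then gives $[x,\phi_i]=0$.

Thus $x$ preserves $M\oplus M$. Since it commutes with $\phi_1$, it acts there by a block matrix $\left(\begin{smallmatrix}y&0\\ *&y\end{smallmatrix}\right)$. Since it commutes with every $\phi_i$, the block $y$ commutes with right multiplications, and so is left multiplication by an element of $M$. The map $x\mapsto y$ is a morphism of Lie algebras $\mf n\to M$. It is the identity on $\g$ and kills the $\phi_i$ and the $p_i$, so its image normalizes $\g$. Composing with $\pi$, we get a morphism of Lie algebras $\mf n\to\g$ which sends $\tilde t$ to $t$.

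Now suppose that $r$ exists. Adding $\CYB(r)$ to its image under the exchange of the last two factors gives $[r^{12}+r^{13},\tilde t^{23}]=0$. This says that $r\in\End V\ot\mf n$. As $r=\tilde t-r^{21}$, we get $r\in\mf n\ot\mf n$. Its image in $\g\ot\g$ is an $r$-matrix for $(\g,t)$, contradicting Theorem~\ref{thm:example}.

The second assertion follows from Lemma~\ref{lem:limit}. For the third, an extension would send the classical crossing $[+][+]\to[+][+]$ of $v\T$ to such a conjugate, and this crossing satisfies the braid relation.
\end{proof}

\subsection{The HOMFLYPT category}
A \emph{pre-Tannakian} category is a $\CC$-linear abelian rigid symmetric monoidal category with $\End(\one)=\CC$, finite-dimensional morphism spaces and objects of finite length. In such a category nilpotent endomorphisms have trace zero. Dimensions, however, can be arbitrary complex numbers.

\begin{prop}\label{prop:integer}
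Let $V$ be an object of a pre-Tannakian category. If some $r\in\End(V\ot V)$ satisfies $r+r^{21}=P$ and $\CYB(r)=0$, then $\dim V\in\ZZ$.
\end{prop}
\begin{proof}
Let $N=\dim V$. View $r$ as a tensor in the square of the Lie algebra $V\ot V^*$, with its trace form $B$. We write $r=\sum a_i\ot b_i$; the multilinear formulas below stand for identities between morphisms. We have
\[
\CYB(r)=\sum[a_i,a_j]\ot b_i\ot b_j+a_i\ot[b_i,a_j]\ot b_j+a_i\ot a_j\ot[b_i,b_j].
\]
Put $\rho=\sum[a_i,b_i]\in\End V$ and $Y=\sum[a_i,a_j]\ot[b_i,b_j]$. Apply the bracket to the first two factors of $\CYB(r)$, and then instead to the last two. The Jacobi identity gives
\begin{equation}\label{eq:rho}
[\rho\ot1,r]=-Y,\qquad[1\ot\rho,r]=Y.
\end{equation}

We next derive a form of the Freudenthal--de Vries strange formula. For $2$-tensors $s=\sum s_1\ot s_2$ and $s'=\sum s'_1\ot s'_2$, let $\langle s,s'\rangle=\sum B([s_1,s_1'],[s_2,s_2'])$. This pairing is symmetric, and is unchanged when both tensors are flipped. Applying $B$ to~\eqref{eq:rho} gives $\langle r,r\rangle=-\tr\rho^2$. Applying the $3$-form $B([\cdot,\cdot],\cdot)$ to $\CYB(r)=0$ gives $\langle r^{21},r\rangle=2\langle r,r\rangle$. Hence $\langle t,t\rangle=6\langle r,r\rangle$. Writing $t=\sum e_k\ot e^k$ and using $\sum e_kxe^k=\tr x$, we find $\langle t,t\rangle=2(N-N^3)$. Therefore
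\begin{equation}\label{eq:strange}
\tr\rho^2=\frac{N^3-N}3.
\end{equation}

We now argue by induction on the length of $V$. Suppose first that $\rho-\lambda$ is nilpotent for some $\lambda\in\CC$. Since $\rho$ is a sum of commutators, $\lambda N=\tr\rho=0$. Then $\tr\rho^2=\lambda^2N=0$, and~\eqref{eq:strange} gives $N\in\{0,1,-1\}$.

Otherwise $V$ is the direct sum of at least two non-zero generalized eigenobjects $V_\lambda$ of $\rho$. By~\eqref{eq:rho}, $r$ commutes with $\rho\ot1+1\ot\rho$, so it preserves the sum of the eigenvalues of the two factors. Let $r_\lambda$ be the diagonal block of $r$ on $V_\lambda\ot V_\lambda$. Then $r_\lambda+r_\lambda^{21}=P$.

Consider the diagonal block of $\CYB(r)$ on $V_\lambda^{\ot3}$. In each of its six products, the two copies of $r$ share exactly one tensor factor. The other two factors have eigenvalue $\lambda$ throughout, so the shared factor also has eigenvalue $\lambda$ between the two copies. This block is therefore $\CYB(r_\lambda)$, which must vanish. By induction every $\dim V_\lambda$ is an integer, and so is their sum $N$.
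\end{proof}

\begin{thm}\label{thm:homfly}
Let $N\in\CC$. There exist a pre-Tannakian category $\cS$ and a perturbative virtual extension $\cH_N\to\cS[[\h]]$ if and only if $N\in\ZZ$. For $N\notin\ZZ$ there is no perturbative functor to such a category at all, faithful or not.
\end{thm}
\begin{proof}
Let $F$ be a perturbative functor and $V=F(X)$. Since $F$ is symmetric modulo $\h$, we have $\dim V=N$. The braiding of $\cH_N$ gives a solution $\check R\equiv P$ of the braid relation on $V$. By~\eqref{eq:hecke}, $\check R^2=1+\h P+O(\h^2)$. Lemma~\ref{lem:limit} and Proposition~\ref{prop:integer} give $N\in\ZZ$.

Conversely, let $N\in\ZZ$. The usual quantum groups do not give faithful functors, so we use the Delannoy category of Harman, Snowden and Snyder~\cite{HS,HSS}. This is a semisimple pre-Tannakian category $\cS$ attached to the group of increasing bijections of $\RR$. Every finite disjoint union $\Omega$ of orbits of this group in powers of $\RR$ defines an object $C(\Omega)$, and $C(\Omega)\ot C(\Omega')=C(\Omega\times\Omega')$. Morphisms $C(\Omega)\to C(\Omega')$ are the invariant functions on $\Omega'\times\Omega$. They are composed by integration against the Euler characteristic $\chi$, with $\chi(\mathrm{pt})=1$ and $\chi(\RR)=-1$. One has $\dim C(\Omega)=\chi(\Omega)$.

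Let $\Omega$ be the ordered disjoint union of $a\ge1$ copies of $\RR$ and $b$ points, where $b-a=N$. Put $V=C(\Omega)$. It has dimension $N$, and so defines a symmetric monoidal functor $F_0:\mathcal{OB}_N\to\cS$. Since $\Omega$ is infinite, the permutations of the factors of $V^{\ot k}$ are given by linearly independent functions. By duality, $F_0$ is faithful.

Let $\eta(x,y)$ be $1$, $\frac12$ or $0$ according as $x<y$, $x=y$ or $x>y$. It acts on $V\ot V$ as a multiplication operator. Put $r=P\eta$, so that $r+r^{21}=P$. Moving the permutations to the left gives
\begin{multline*}
\CYB(r)=P^{12}P^{13}\big(\eta^{32}\eta^{13}-\eta^{13}\eta^{12}+\eta^{12}\eta^{23}\big)\\
-P^{13}P^{12}\big(\eta^{23}\eta^{12}-\eta^{13}\eta^{23}+\eta^{21}\eta^{13}\big).
\end{multline*}
Going through the order types of a triple, one finds that both expressions in parentheses are $\frac14$ on the small diagonal of $\Omega^3$ and $0$ elsewhere. Permutations act trivially on this diagonal, so $\CYB(r)=0$.

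Now apply Theorem~\ref{thm:known}(a) to the Lie algebra $V\ot V^*$. The resulting twist is natural with respect to the morphisms in the image of $F_0$, because these commute with the action of $V\ot V^*$. It makes the $\CC[[\h]]$-linear extension of $F_0$ a strong monoidal functor $\cH_N\to\cS[[\h]]$, which is faithful and perturbative.
\end{proof}

\end{document}
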